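\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\tG}{{\tilde G}}
\newcommand{\tM}{{\tilde M}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
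\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\newcommand{\tw}[1]{{}^{#1}\!}
\let\eps=\epsilon
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Cuspidal characters and vertices]{Cuspidal characters and vertices\\
  of simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Puig asked whether, in odd characteristic $\ell$, the order of a vertex of a
simple module bounds the order of a defect group of its block. We show that the
answer is negative for every odd prime, using cuspidal characters of
$\GL_\ell(q)$ which are not of central defect. For $\ell\ge7$ we prove that
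sections $\PSL_\ell(q)$ are the only obstruction to such a bound.
\end{abstract}

\maketitle

\section{Introduction}   \label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $\ell>0$, let $G$ be
a finite group, and let $M$ be a simple $kG$-module with vertex $Q$, lying in a
block with defect group $D$. Erdmann \cite{Er77a} showed that $Q$ is conjugate
to $D$ if it is cyclic, and Kn\"orr \cite{Kn79} that $D$ can always be chosen
with $C_D(Q)\le Q\le D$. For $\ell=2$ the index $|D:Q|$ can be arbitrarily
large with $Q$ fixed, because the principal block of $\PSL_2(q)$,
$q\equiv1\pmod4$, has simple modules with Klein four vertices \cite{Er77b}. Puig
asked whether for \emph{odd} $\ell$ the order of $D$ is bounded in terms of the
order of $Q$ (see \cite{Zh94,DM12}). Zhang \cite{Zh94} reduced this question to
quasi-simple groups. A bound is known for Chevalley groups in their defining
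characteristic by Dipper \cite{Di80}, and for the symmetric and alternating
groups and their covers by Danz--M\"uller \cite{DM12}, who call its existence
the \emph{vertex-bounded-defect property}. To our knowledge the question has
remained open for every odd prime.

Our aim is to answer Puig's question, and to locate the groups which are
responsible for the answer. We write $n_\ell$ for the $\ell$-part of an
integer~$n$.

\begin{thmA}
 Let $\ell$ be an odd prime and $q\equiv1\pmod\ell$ a prime power. The principal
 $\ell$-block of $\PSL_\ell(q)$, whose defect groups have order
 $((q-1)_\ell)^{\ell-1}$, contains a simple module whose vertices are elementary
 abelian of order $\ell^2$. In particular, Puig's question has a negative answer
 for every odd prime.
\end{thmA}

By Erdmann's theorem no smaller vertex could serve this purpose.

Our second result is a converse. For a prime power $q$ prime to $\ell$ let
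$e=e_\ell(q)$ be the order of $q$ modulo $\ell$, and put
$t_\ell(q):=(q^e-1)_\ell$. We call the following simple groups, with $q$ prime
to $\ell$, \emph{$\ell$-critical of level $t_\ell(q)$}:
\begin{itemize}
 \item $\PSL_\ell(q)$ with $q\equiv1\pmod\ell$;
 \item $E_8(q)$, if $\ell=5$;
 \item $G_2(q)$ and $\tw2F_4(q)$ with $q>2$, if $\ell=3$.
\end{itemize}
Let $c_\ell(G)$ be the largest level of an $\ell$-critical section of $G$, with
$c_\ell(G)=1$ if there is no such section.

\begin{thmB}
 Let $\ell$ be an odd prime. There is a function $f$ such that
 $$|D|\le f(|Q|,c_\ell(G))$$
 for every finite group $G$ and every simple $kG$-module with vertex $Q$ in a
 block with defect group~$D$.
\end{thmB}

For $\ell\ge7$ the two theorems combine to a criterion.

\begin{corC}
 Let $\ell\ge7$, and let $\mathfrak X$ be a class of finite groups closed under
 subgroups and quotients. Then $\mathfrak X$ has the vertex-bounded-defect
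 property in characteristic $\ell$ if and only if $(q-1)_\ell$ is bounded as
 $\PSL_\ell(q)$ runs over the groups of this form in~$\mathfrak X$.
\end{corC}

Note that unitary groups of degree $\ell$ are not critical, although for
$\ell\mid(q+1)$ their $\ell$-local structure is like that of the groups in
Theorem~A. Thus Theorem~B cannot be proved by a study of defect groups alone. We
do not decide whether the additional critical groups for $\ell=3,5$ are really
needed. Theorem~B depends on the classification of finite simple groups, while
Theorem~A does not.

The interest of Puig's question comes from the finiteness conjectures for
blocks. Those of Donovan and Puig concern blocks with a given defect group (a
proof of the former was recently announced in \cite{OAI}). Feit's conjecture
\cite{Fe80}, on the other hand, predicts that simple modules with a given vertex
have only finitely many possible sources. The vertex-bounded-defect property is
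what allows one to pass from Puig's conjecture to Feit's, see \cite{DM12}.
Theorem~A shows that this passage is not available for all finite groups at any
prime, and Theorem~B describes a large class of groups for which it is.

Our method has parallels in the description of $\ell$-blocks by $e$-cuspidal pairs
$(\bL,\la)$ due to Cabanes--Enguehard \cite{CE99} and, in general, to
Kessar--Malle \cite{KM15}. We note two of its features. First, a block is
controlled by Brauer pairs attached to the $\ell$-parts of centres of Levi
subgroups, and by the maximal abelian normal subgroups of its defect groups
\cite[Sec.~3.4]{KM15}. Secondly, cuspidality does not imply central defect, and
Coxeter tori in type $A$ with $\ell\mid(q-1)$ exhibit the difference
\cite[Examples~2.10 and~2.11]{KM15}. Both have analogues for vertices. Kn\"orr's
theorem forces the $\ell$-part of a torus into every vertex, and leads to
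Theorem~B. In Theorem~A, cuspidality makes a module projective over
the split torus, while the failure of central defect leaves it in a block of
maximal defect.
\medskip

Section~\ref{sec:vertex} recalls the facts on vertices that we need and proves a
criterion for relative projectivity. Theorem~A is derived from it in
Section~\ref{sec:cusp} (see Theorem~\ref{thm:PSL}). Section~\ref{sec:qs} treats
quasi-simple groups; the delicate case is that of $\SU_\ell(q)$ in
Section~\ref{subsec:unitary}. In Section~\ref{sec:reduction} we pass to arbitrary
finite groups and prove Theorem~B (see Theorem~\ref{thm:bound}) and Corollary~C.

\section{Vertices and defect groups}   \label{sec:vertex}

From now on $\ell$ is an odd prime, $k$ is algebraically closed of
characteristic~$\ell$, and all modules are finite-dimensional.

\subsection{Vertices of simple modules}

\begin{lem}   \label{lem:basic}
 Let $M$ be a simple $kG$-module with vertex $Q$, in a block $b$ with defect
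 group $D$.
 \begin{enumerate}[\rm(a)]
  \item We have $O_\ell(C_G(Q))\le Q$, and $D$ can be chosen such that
   $C_D(Q)\le Q\le D$.
  \item For $H\le G$, the vertices of the indecomposable summands of $\Res_HM$
   are $G$-conjugate to subgroups of $Q$. Moreover $|G:Q|_\ell$ divides
   $\dim M$, and $|D|$ is the maximum of $|G|_\ell/(\dim M')_\ell$ over the
   simple modules $M'$ in $b$.
  \item We have $O_\ell(G)\le Q$. If $Z\le Z(G)$ acts trivially on $M$, then
   $QZ/Z$ is a vertex of the $k[G/Z]$-module $M$ and $DZ/Z$ is a defect group of
   its block.
  \item If $N\unlhd G$, then the simple summands of $\Res_NM$ lie in blocks whose
   defect groups are $G$-conjugate to $D\cap N$.
  \item If $A\unlhd D$, then $O_\ell(C_G(A))\le D$.
  \item If $C_G(Q)$ is an $\ell$-group, then $b$ is the principal block.
  \item An elementary abelian normal subgroup of $D$ has rank at most
   $|Q|\log_\ell|Q|$.
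 \end{enumerate}
\end{lem}

\begin{proof}
Kn\"orr's theorem \cite{Kn79} states that $b$ is induced from a block of
$QC_G(Q)$ with defect group $Q$, and that $D$ can be chosen as in~(a). As defect
groups contain all normal $\ell$-subgroups, this gives~(a). Parts (b)--(d) are
standard, see \cite[Ch.~3--5]{NT}.

For~(e) we regard blocks as idempotents. The central idempotent $\Br_A(b)$ of
$kN_G(A)$ is not annihilated by $\Br_D$. So one of its blocks has a defect group
$D'\ge D$. Then $\Br_{D'}(b)\ne0$, whence $D'=D$, and
$O_\ell(C_G(A))\le O_\ell(N_G(A))\le D$. In~(f), $kC_G(Q)$ is local, so $\Br_Q$
maps both $b$ and the principal block to~$1$. Hence their product is non-zero.

Finally let $B\unlhd D$ be elementary abelian, with $D$ as in~(a). The socle
$C_B(Q)$ of the $\FF_\ell Q$-module $B$ lies in $Q$. So $B$ embeds into a free
module of rank at most $\log_\ell|Q|$, which proves~(g).
\end{proof}

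\subsection{A criterion for relative projectivity}

For an elementary abelian $\ell$-group $E$ and a $kE$-module $X$ let
$V_E(X)\subseteq k\otimes_{\FF_\ell}E$ be the rank variety of $X$. It is closed
and homogeneous, and compatible with group isomorphisms. For $Z\le E$ of order
$\ell$ it contains the line $k\otimes Z$ if and only if $\Res_ZX$ is not
projective. We use the following facts, see \cite[Ch.~5]{Be91}.
\begin{enumerate}
 \item[(V1)] (Carlson \cite{Ca84}) If $V_E(X)=V_1\cup V_2$ with $V_1,V_2$ closed
  and homogeneous and $V_1\cap V_2=\{0\}$, then $X=X_1\oplus X_2$ with
  $V_E(X_i)=V_i$.
 \item[(V2)] If $V_E(X)\cap V_E(X')=\{0\}$, then every homomorphism $X\to X'$
  factors through a projective module.
 \item[(V3)] (Chouinard) A module for a finite group is projective if its
  restrictions to all elementary abelian $\ell$-subgroups are projective.
\end{enumerate}

The idea behind the next result, that a module supported on a line is induced
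from the stabiliser of that line, is due to Benson \cite{Be95}. We give a direct
proof in the case at hand.

\begin{prop}   \label{prop:induced}
 Let $D$ be an $\ell$-group with an abelian subgroup $A$ of index~$\ell$. Assume
 that every $y\in D\setminus A$ has order $\ell$ and satisfies $|C_A(y)|=\ell$,
 and let
 $$\cP:=\{C_D(y)\mid y\in D\setminus A\}.$$
 If $X$ is a $kD$-module such that $\Res_AX$ is projective, then up to projective
 summands $X$ is a direct sum of modules induced from members of $\cP$.
\end{prop}

\begin{proof}
As $A$ is abelian, $Z:=C_A(y)$ does not depend on $y\in D\setminus A$ and is
central in~$D$. The members of $\cP$ are the groups $Z\times\langle y\rangle$ of
order $\ell^2$. They are self-centralising, any two of them meet in $Z$, and
every elementary abelian subgroup of $D$ lies in $A$ or in a member of $\cP$.

Let $E\in\cP$. Since $\Res_ZX$ is projective, $V_E(X)$ does not contain
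$k\otimes Z$. So it is a union of finitely many lines in the plane $k\otimes E$.
By~(V1),
$$\Res_EX=\bigoplus_x X_{E,x}\ \oplus\ \text{(projective)},$$
where $x$ runs over these lines and $V_E(X_{E,x})=x$. A non-trivial element of
$N_D(E)/E$ acts on $E$ as a transvection fixing $Z$, so $k\otimes Z$ is the only
line which it stabilises. Hence the stabiliser in $D$ of a pair $(E,x)$, with $x$
a line in $V_E(X)$, is exactly~$E$.

Choose representatives $(E_i,x_i)$ for the $D$-orbits of such pairs and put
$X_i:=X_{E_i,x_i}$. The inclusions $X_i\to X$ induce a homomorphism of
$kD$-modules
$$\mu:\ X':=\bigoplus_i\Ind_{E_i}^D X_i
   =\bigoplus_i\bigoplus_{g\in D/E_i}g\otimes X_i\ \longrightarrow\ X.$$
It suffices to show that $\mu$ is an isomorphism in the stable category.
By~(V3), applied to the cone of $\mu$, this may be checked on $A$ and on the
members of $\cP$. On $A$ both modules are projective, because $\Res_AX'$ is the
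sum of the modules $\Ind_Z^A\Res_ZX_i$.

Now restrict to $E\in\cP$. The summands $g\otimes X_i$ with ${}^gE_i\ne E$
together form a $kE$-module which is a sum of modules induced from projective
$kZ$-modules. So they can be discarded. By our description of the stabilisers,
the remaining summands correspond bijectively, via $x={}^gx_i$, to the lines $x$
in $V_E(X)$. The map $\mu$ sends $g\otimes X_i$ isomorphically onto $gX_i$. This
is a direct summand of $\Res_EX$ with variety $x$, and it has a complement whose
variety does not contain~$x$. Compare this decomposition of $\Res_EX$ with the
one chosen above. By~(V2), the projection $gX_i\to X_{E,x'}$ is stably zero for
$x'\ne x$, and is a stable isomorphism for $x'=x$. Thus in the stable category
$\Res_E\mu$ is a diagonal matrix with invertible entries.
\end{proof}

\section{Cuspidal modules with small vertex}   \label{sec:cusp}

In this section $q\equiv1\pmod\ell$ is a power of a prime $p$, and
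$t:=(q-1)_\ell$. We put $\tG:=\GL_\ell(q)$ and
$G:=\PSL_\ell(q)\le\PGL_\ell(q)$. Since $\ell$ is odd, $(q^i-1)_\ell=t$ for
$1\le i<\ell$ and $(q^\ell-1)_\ell=\ell t$. Hence $|G|_\ell=t^{\ell-1}$. We write
$\mu_n$ for a group of $n$-th roots of unity.

\subsection{The module}

Let $T\cong\FF_{q^\ell}^\times$ be a Coxeter torus of $\tG$ and let
$\theta\in\Irr(T)$ have order $\ell t$. Then $\theta^{q-1}$ has order $\ell$, so
$\theta$ is in general position. Thus $\chi:=R_T^{\tG}(\theta)$ is an irreducible
cuspidal character, of degree
$$\chi(1)=\prod_{i=1}^{\ell-1}(q^i-1).$$
Let $\tM$ be a reduction of $\chi$ modulo $\ell$. The irreducibility in the next
lemma is well known, see \cite{Ja86}.

\begin{lem}   \label{lem:module}
 The module $\tM$ is a simple $k\PGL_\ell(q)$-module, and it is projective over
 the image of the diagonal torus. Its restriction to $G$ is a direct sum of
 $\ell$ simple modules of dimension $\chi(1)/\ell$.
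\end{lem}

\begin{proof}
Let $P\le\tG$ be the group of matrices with last row $(0,\ldots,0,1)$. By a
theorem of Gel'fand \cite{Ge70}, a cuspidal irreducible character of $\tG$
remains irreducible on $P$. As $\chi(1)=|P|_{p'}$, the character $\Res_P\chi$ has
$\ell$-defect zero. So $\Res_P\tM$ is simple and projective, and $\tM$ is simple.
The central character of $\chi$ is the restriction of $\theta$ and has
$\ell$-power order. Therefore $Z(\tG)$ acts trivially on $\tM$. The diagonal
matrices in $P$ map isomorphically onto the image of the diagonal torus in
$\PGL_\ell(q)$, which proves the first assertion.

The character $\theta^{q-1}$ has order dividing $q-1$, so it is the restriction
to $T$ of $\eta\circ\det$ for some $\eta\in\Irr(\FF_q^\times)$ of order $\ell$.
Then
$$\chi\otimes(\eta\circ\det)=R_T^{\tG}(\theta^q)=\chi.$$
Hence $\chi$ is reducible on $\SL_\ell(q)$, and $\Res_G\tM$ is not simple. As
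$\PGL_\ell(q)/G$ is cyclic of order $\ell$, Clifford theory gives the second
assertion.
\end{proof}

\subsection{Its vertices}

We can now prove Theorem~A in the following more precise form.

\begin{thm}   \label{thm:PSL}
 Let $M$ be a simple summand of $\Res_G\tM$. Then $M$ lies in the principal block
 of $G$, and its vertices are elementary abelian of order $\ell^2$.
\end{thm}

\begin{proof}
Let $\hat A\le\SL_\ell(q)$ be the group of diagonal matrices with entries in
$\mu_t$, and let $\sigma\in\SL_\ell(q)$ be the permutation matrix of the cycle
$(1,2,\ldots,\ell)$. Let $A$ and $D$ be the images in $G$ of $\hat A$ and
$\hat A\langle\sigma\rangle$. Then $|D|=t^{\ell-1}$, so $D$ is a Sylow
$\ell$-subgroup of $G$.

We check the hypotheses of Proposition~\ref{prop:induced}. For $a\in\hat A$ and
$0<i<\ell$ we have $(a\sigma^i)^\ell=\det(a)\cdot1=1$. So all elements of
$D\setminus A$ have order $\ell$. If the image of $a$ commutes with that of
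$\sigma$, then
$$a=c\cdot\diag(1,\omega,\ldots,\omega^{\ell-1})\qquad
  \text{with }\omega\in\mu_\ell,$$
and $1=\det(a)=c^\ell$ because $\ell$ is odd. Conversely all these matrices have
that property. Thus $|C_A(y)|=\ell$ for $y\in D\setminus A$. Finally $\Res_AM$ is
projective by Lemma~\ref{lem:module}.

Since $M$ is a summand of $\Ind_D^G\Res_DM$, Proposition~\ref{prop:induced} shows
that $M$ has a vertex $Q$ contained in $E:=C_D(y)$, for some
$y\in D\setminus A$. This group is elementary abelian of order $\ell^2$. We have
$Q\ne1$ because
$$(\dim M)_\ell=t^{\ell-1}/\ell<|G|_\ell.$$
Every element of $E$ is the image of a matrix whose $\ell$-th power is $1$, and
such a matrix is diagonalisable over $\FF_q$. So by Lemma~\ref{lem:module}, $M$
is projective over each subgroup of order $\ell$ of $E$. No such subgroup can
therefore be a vertex, and $Q=E$.

The preimage of $E$ in $\SL_\ell(q)$ is a non-abelian $\ell$-group, so it is
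absolutely irreducible on $\FF_q^\ell$. By Schur's lemma, taking commutators of
preimages embeds $C_G(E)$ into $\Hom(E,\mu_\ell)$. Thus $C_G(E)=E$, and $M$ lies
in the principal block by Lemma~\ref{lem:basic}(f).
\end{proof}

By Dirichlet's theorem there are primes $q$ for which $(q-1)_\ell$ is arbitrarily
large. This completes the proof of Theorem~A.

\begin{rem}
As a module for $\SL_\ell(q)$, $M$ has extra-special vertices of order $\ell^3$.
By taking direct products of $G$ with an $\ell$-group $R$ one sees that every
group $C_\ell\times C_\ell\times R$ occurs as a vertex of simple modules in
blocks of arbitrarily large defect.
\end{rem}

\section{Quasi-simple groups}   \label{sec:qs}

In Sections~\ref{subsec:unitary}--\ref{subsec:exc}, $q$ is a power of a prime
$p\ne\ell$ and $t:=t_\ell(q)$. We show that, outside the critical cases, the
order of a non-central vertex bounds $t$.

\subsection{Linear and unitary groups}   \label{subsec:unitary}

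We write $\SL_n^\eps(q)$ for $\SL_n(q)$ if $\eps=1$ and for $\SU_n(q)$ if
$\eps=-1$. If $\ell\mid(q-\eps)$, then $t=(q-\eps)_\ell$.

\begin{lem}   \label{lem:nonscalar}
 Let $G=\SL_n^\eps(q)$ with $\ell\mid(q-\eps)$, and let $Q$ be a vertex of a
 simple $kG$-module. If $Z(Q)$ contains a non-scalar element $z$ with $z^t=1$,
 then $t\le|Q|$.
\end{lem}

\begin{proof}
The natural module is the direct sum of $j\ge2$ eigenspaces of $z$. In the
unitary case these are non-degenerate and mutually orthogonal. Let $Y\le G$ be
the group of elements acting on each eigenspace by a scalar in $\mu_t$. Then
$|Y|\ge t^{j-1}\ge t$, and $Y$ centralises $C_G(z)\ge QC_G(Q)$. So
$Y\le O_\ell(C_G(Q))\le Q$ by Lemma~\ref{lem:basic}(a).
\end{proof}

For the principal block of $\SU_\ell(q)$ we need information on the simple
modules themselves. Let $\tG=\GU_n(q)$. Its principal block lies in the union
$\cE_\ell(\tG,1)$ of blocks formed by the Lusztig series of $\ell$-elements
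\cite{BM89}. We call the simple modules in these blocks, and their Brauer
characters, \emph{unipotent}. For $w\in\fS_n$ let $T_w$ be the maximal torus
obtained from a maximally split one by twisting with $w$. If $w_0$ is the longest
element, then $T_{w_0}\cong(C_{q+1})^n$, and no other $T_w$ is of the same type.
We write $\chi^\circ$ for the restriction of $\chi$ to $\ell$-regular elements,
and use the following results.
\begin{enumerate}
 \item[(U1)] (Geck--Hiss \cite{GH91}) Let $\chi_\mu$, for $\mu$ a partition of
  $n$, be the unipotent characters of $\tG$. Then the $\chi_\mu^\circ$ form a
  basis of the lattice spanned by the irreducible unipotent Brauer characters.
  Recall also that each $\chi_\mu$ is a linear combination of the
  $R_{T_w}^{\tG}(1)$.
 \item[(U2)] (Kawanaka \cite{Ka85}, see also \cite{Ge91}) For each partition
  $\la$ of $n$ there is a generalised Gelfand--Graev character
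  $\Gamma_\la=\Ind_{U_\la}^{\tG}\xi_\la$, where $U_\la$ is a $p$-subgroup and
  $\xi_\la\in\Irr(U_\la)$. The pair $(U_\la,\xi_\la)$ is normalised by a subgroup
  $\prod_i\GU_{m_i}(q)$, where the $m_i$ are the multiplicities of the parts of
  $\la$. With a suitable labelling of the unipotent characters,
  $\langle\Gamma_\la,\chi_\la\rangle=1$, and
  $\langle\Gamma_\la,\chi_\mu\rangle=0$ unless $\la\unlhd\mu$ in the dominance
  order. The character $\Gamma_{(n)}$ is the ordinary Gelfand--Graev character.
 \item[(U3)] (Bonnaf\'e--Rouquier \cite[Sec.~8]{BR03}, Dudas \cite{Du13}) The
  virtual character $\sum_{\theta\in\Irr(T_w)}R_{T_w}^{\tG}(\theta)$ is
  projective. Denote its scalar product with a Brauer character $\varphi$ by
  $c_w(\varphi)$. If $\varphi$ is irreducible and $c_v(\varphi)=0$ for all $v<w$
  in the Bruhat order, then $(-1)^{l(w)}c_w(\varphi)\ge0$.
\end{enumerate}

In the next lemma, part~(a) is contained in Geck's proof of unitriangularity
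\cite{Ge91}, and the argument for part~(b) is that of Dudas and Malle (see
\cite{DuM15}). We include the proofs in order to cover the case $\ell=n$.

\begin{lem}   \label{lem:whittaker}
 Let $\tM$ be a simple unipotent $k\tG$-module, with Brauer character $\varphi$.
 \begin{enumerate}[\rm(a)]
  \item There is a partition $\la$ with $\langle\Gamma_\la,\varphi\rangle=1$.
  \item Assume that $\ell\mid(q+1)$ and $t\ge n$. If
   $\langle\Gamma_{(n)},\varphi\rangle\ne0$, then
   $\dim\tM=|\tG:T_{w_0}|_{p'}$.
 \end{enumerate}
\end{lem}

\begin{proof}
The $\Gamma_\la$ are projective, so
$a_{\la\psi}:=\langle\Gamma_\la,\psi\rangle$ is a non-negative integer for each
irreducible unipotent Brauer character $\psi$. With $d_{\mu\psi}$ the
decomposition numbers we have
$$\langle\Gamma_\la,\chi_\mu\rangle=\sum_\psi a_{\la\psi}d_{\mu\psi}.$$
By (U1) and (U2) the matrices $(a_{\la\psi})$ and $(d_{\mu\psi})$ are square and
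non-singular. So there are bijections $\pi,\tau$ from partitions to irreducible
unipotent Brauer characters with $a_{\la,\pi(\la)}>0$ and
$d_{\mu,\tau(\mu)}>0$. By (U2) we get $\la\unlhd\tau^{-1}\pi(\la)$ for all $\la$,
whence $\pi=\tau$. Then $\langle\Gamma_\la,\chi_\la\rangle=1$ forces
$a_{\la,\pi(\la)}=1$, which proves~(a). Moreover
$\sum_\psi a_{(n),\psi}\le\sum_\mu\langle\Gamma_{(n)},\chi_\mu\rangle=1$, so
only one $\psi$ has $a_{(n),\psi}\ne0$.

In~(b), as $t\ge n$ there is $\theta\in\Irr(T_{w_0})$ of $\ell$-power order in
general position. Then $\rho:=\pm R_{T_{w_0}}^{\tG}(\theta)$ is irreducible of
degree $|\tG:T_{w_0}|_{p'}$ and lies in $\cE_\ell(\tG,1)$. It satisfies
$\langle\Gamma_{(n)},\rho\rangle=1$, and $c_w(\rho^\circ)=0$ for all $w\ne w_0$.

By~(U1), an element $\psi$ of the span of the unipotent Brauer characters is
determined by the numbers $c_w(\psi)$. Let $w$ be of minimal length such that
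$c_w(\psi)\ne0$ for some irreducible constituent $\psi$ of $\rho^\circ$. By~(U3)
all non-zero numbers $c_w(\psi)$, for $\psi$ a constituent of $\rho^\circ$, have
the same sign. So $c_w(\rho^\circ)\ne0$ and $w=w_0$. Hence every constituent
$\psi$ has $c_v(\psi)=0$ for all $v\ne w_0$, and is therefore proportional to
$\rho^\circ$. Since $\langle\Gamma_{(n)},\rho\rangle=1$ it follows that
$\rho^\circ$ is irreducible, and by the uniqueness shown above it equals
$\varphi$.
\end{proof}

\begin{prop}   \label{prop:SU}
 Let $G=\SU_\ell(q)$ with $\ell\mid(q+1)$, and let $M$ be a simple $kG$-module
 whose vertex $Q$ is not central in $G$. Then $t\le|Q|$.
\end{prop}

\begin{proof}
Assume first that $Q$ is abelian, and let $z\in Q$ be non-scalar. Suppose that
$z$ has an eigenvalue $\zeta\notin\mu_t$. The degree of $\zeta$ over $\FF_{q^2}$
is a power of $\ell$, hence equal to $\ell$. So $\zeta$ has order $\ell t$, and
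$\det(z)$ is its norm to $\FF_{q^2}$, which has order $t$. This contradicts
$z\in G$. Thus $z^t=1$ and Lemma~\ref{lem:nonscalar} applies.

Now assume that $Q$ is non-abelian. Then it is absolutely irreducible on the
natural module, so $C_G(Q)=Z(G)$ has order $\ell$. By Lemma~\ref{lem:basic}(f),
$M$ lies in the principal block. Hence it is a summand of $\Res_G\tM$ for some
simple module $\tM$ in the principal block of $\tG=\GU_\ell(q)$. All simple
summands of $\Res_G\tM$ are conjugate to $M$, so their vertices have order $|Q|$.
Choose $\la$ for $\tM$ as in Lemma~\ref{lem:whittaker}(a).

Suppose that $\la$ has $r\ge2$ parts. By~(U2), the pair $(U_\la,\xi_\la)$ is
normalised by a subgroup $(C_t)^r$ of $\tG$. Its intersection $S$ with $G$ has
order at least $t^{r-1}\ge t$. By Frobenius reciprocity $\xi_\la$ occurs exactly
once in the semisimple module $\Res_{U_\la}\tM$. The $\xi_\la$-isotypic component
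is therefore a direct summand of $\Res_S\tM$ of dimension $\xi_\la(1)$, a power
of $p$. So $\Res_S\tM$ has an indecomposable summand of dimension prime to
$\ell$, and such a summand has vertex $S$. Lemma~\ref{lem:basic}(b) yields
$|Q|\ge|S|\ge t$.

If $\la=(\ell)$, then $(\dim\tM)_\ell=|\tG:T_{w_0}|_\ell=\ell$ by
Lemma~\ref{lem:whittaker}(b). As $\dim M$ divides $\dim\tM$,
Lemma~\ref{lem:basic}(b) gives $|Q|\ge|G|_\ell/\ell=t^{\ell-1}\ge t$.
\end{proof}

\subsection{Classical groups}

Let $G$ be one of the quasi-simple groups $\SL_n^\eps(q)$, $\Sp_n(q)$ or
$\Spin_n^{(\pm)}(q)$, with $n$ even in the last case if $q$ is even. Let $V$ be
the natural module, over $K=\FF_{q^2}$ in the unitary case and over $K=\FF_q$
otherwise. Let $I$ be the full isometry group of $V$ (so $I=\GL(V)$ in the linear
case), and let $\Omega$ be the image of $G$ in $I$. Put $u:=|I:\Omega|_\ell$.
Thus $u=(q-\eps)_\ell$ for $G=\SL_n^\eps(q)$, and $u=1$ otherwise.

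\begin{prop}   \label{prop:classical}
 Let $M$ be a simple $kG$-module with vertex $Q\ne1$, in a block with defect
 group $D$. Then $t$ and $|D|$ are bounded in terms of $|Q|$ and $u$.
\end{prop}

\begin{proof}
The kernel of $G\to\Omega$ is central of order at most~$2$. So we may identify
$\ell$-subgroups of $G$ with their images, and their centralisers in $G$ map onto
their centralisers in $\Omega$. Choose $D$ with $C_D(Q)\le Q\le D$. Let $A$ be a
maximal abelian normal subgroup of $D$, so that $C_D(A)=A\ne1$.

The subalgebra $\cA$ of $\End_K(V)$ generated by $A$ is a product of fields. In
the linear case let $\cA_1,\ldots,\cA_m$ be its simple ideals, and let $Z_i$ be
the Sylow $\ell$-subgroup of $\cA_i^\times$. In the other cases $\cA$ is stable
under the adjoint involution $*$ of the form. We then let $\cA_1,\ldots,\cA_m$ be
the minimal $*$-stable ideals, and $Z_i$ the Sylow $\ell$-subgroup of
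$\{x\in\cA_i\mid xx^*=1\}$. Each $\cA_i$ is a field, or a product of two fields
interchanged by $*$. So $Z_i$ is the Sylow $\ell$-subgroup of a cyclic group of
order $q^d\pm1$, for some $d\ge1$, or of order at most~$2$. As $\ell$ is odd, it
follows that
$$Z_i\text{ is cyclic, and either }Z_i=1\text{ or }|Z_i|\ge t.$$

Put $\tilde A:=Z_1\times\cdots\times Z_m$. Then $A\le\tilde A\le I$. (For
orthogonal groups in characteristic~$2$ note that $\tilde A$ acts trivially on
$C_V(A)$, while on $[V,A]$ an $A$-invariant quadratic form is determined by its
polarisation.) Since $\tilde A\subseteq\cA$, it is centralised by $C_I(A)$. By
Lemma~\ref{lem:basic}(e) we obtain $\tilde A\cap\Omega\le C_D(A)=A$. Thus
$|\tilde A:A|\le u$, and
$$\gamma:=|C_{\tilde A}(Q)|\le u\,|C_A(Q)|\le u\,|Q|.$$

The group $Q$ permutes the $Z_i$. If $Q_i$ denotes the stabiliser of the index
$i$, then $C_{\tilde A}(Q)$ is isomorphic to the direct product of the groups
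$C_{Z_i}(Q_i)$, with $i$ running over orbit representatives. A group of
automorphisms of order $\ell^b$ of a cyclic $\ell$-group fixes a subgroup of
index $\ell^b$, as $\ell$ is odd. So for $Z_i\ne1$ we have
$$|C_{Z_i}(Q_i)|\ge\max\{\ell,\ |Z_i|/|Q|\}.$$
Hence at most $|Q|\log_\ell\gamma$ of the $Z_i$ are non-trivial, and each of them
has order at most $\gamma|Q|$. This bounds $|A|$, and with it
$|D|\le|A|\,|\Aut(A)|$. Since $A\ne1$, it also gives $t\le\gamma|Q|$.
\end{proof}

\subsection{Exceptional groups}   \label{subsec:exc}

Let $G=\bG^F$, with $\bG$ simple and simply connected, be of exceptional type.
This includes $\tw3D_4(q)$ and the Suzuki and Ree groups. Put $F':=F^2$ for the
Suzuki and Ree groups and $F':=F$ otherwise. In all cases $F'$ is a Frobenius
endomorphism with respect to $\FF_q$. The order formulae show that $|G|_{p'}$
divides $(q^{2520}-1)^8$, so
\begin{equation}   \label{eq:exc}
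  |G|_\ell\le(2520\,t)^8.
\end{equation}

\begin{prop}   \label{prop:exc}
 Assume that $\ell\ge5$, and that $\ell\ge7$ if $\bG$ is of type $E_8$. If
 $Q\ne1$ is a vertex of a simple $kG$-module, then $t\le|Q|$.
\end{prop}

\begin{proof}
Let $z\in Z(Q)$ have order $\ell$. The group $\bH:=C_\bG(z)$ is connected since
$\bG$ is simply connected, and it is a Levi subgroup since $\ell$ is good (see
\cite[Ch.~13]{CE04}). The group $Z(\bH)/Z^\circ(\bH)$ is a quotient of $Z(\bG)$,
so it has order prime to $\ell$. Thus $z$ lies in the torus $\bS:=Z^\circ(\bH)$.
As $QC_G(Q)\le\bH$, Lemma~\ref{lem:basic}(a) shows that $\bS^F_\ell\le Q$. It
remains to see that $|\bS^F|_\ell\ge t$.

Let $\bT$ be an $F$-stable maximal torus of $\bH$ and $W$ the Weyl group of $\bG$
with respect to $\bT$. Then $F'$ acts on the cocharacter lattice $Y(\bT)$ as
$q\phi$, where $\phi$ has finite order and normalises $W$. The order of $\phi$
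modulo $W$ is at most~$3$, so the $\ell$-part $\phi_\ell$ of $\phi$ lies in $W$.
Viewed in $Y(\bT)/\ell Y(\bT)$, the element $z$ is an eigenvector of $\phi$.
Hence it is fixed by $\phi_\ell$. As $C_\bG(z)$ is connected, $\phi_\ell$ lies in
the Weyl group of $\bH$ and so acts trivially on $\bS$. Thus $\phi$ acts on
$Y:=Y(\bS)\otimes\ZZ_\ell$ with order prime to $\ell$.

Write $q=\omega q_1$ in $\ZZ_\ell$, with $\omega$ a root of unity of order
$e_\ell(q)$ and $q_1\equiv1\pmod\ell$. Then $q_1-1$ generates the ideal
$t\ZZ_\ell$. The automorphism $\omega\phi$ of $Y$ has order prime to $\ell$, so
$Y=Y_1\oplus Y_2$, where $Y_1$ is its lattice of fixed points and
$\omega\phi-1$ is invertible on $Y_2$. Now $q\phi-1$ acts as $q_1-1$ on $Y_1$ and
invertibly on $Y_2$. Therefore
$$\bS^{F'}_\ell\cong Y/(q\phi-1)Y\cong Y_1/tY_1.$$
On this group $F$ acts with order at most~$2$, so $\bS^F_\ell$ is a direct factor
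of it. This factor contains $z$, and hence has order at least $t$.
\end{proof}

\subsection{The bound for quasi-simple groups}

\begin{thm}   \label{thm:qs}
 Let $L$ be a quasi-simple group whose centre has order prime to $\ell$. Let $M$
 be a non-projective simple $kL$-module with vertex $Q$, in a block with defect
 group $D$. Then $|D|$ and $|\Out(L)|_\ell$ are bounded in terms of $|Q|$ and
 $c_\ell(L)$.
\end{thm}

\begin{proof}
We use the classification, and \cite{GLS} for Schur multipliers and outer
automorphism groups. Finitely many groups may be disregarded. So we can assume
that $L$ is $\fA_n$ or $2.\fA_n$ with $n\ge8$, or that $L=G/Z$, where $G=\bG^F$
is a quasi-simple group of Lie type over $\FF_q$ with $\bG$ simply connected, and
$Z\le Z(G)$. We may also assume that $q>2$ if $G$ is of exceptional type.

In the alternating case, which is due to Danz--M\"uller \cite{DM12},
$|\Out(L)|_\ell=1$. The group $D$ is isomorphic to a Sylow $\ell$-subgroup of
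$\fS_{\ell w}$ for some $w$, see \cite{JK,Ca88}. It has an elementary abelian
normal subgroup of rank $w$, so $w$ is bounded by Lemma~\ref{lem:basic}(g).

Next let $\ell\mid q$. Then $D$ is a Sylow $\ell$-subgroup of $L$ by \cite{Hu71},
and $q\le|Z(D)|\le|Q|$ by Lemma~\ref{lem:basic}(a). If $G$ is classical of
dimension $n$, consider the stabiliser of a maximal totally singular subspace (of
a subspace of dimension $\lfloor n/2\rfloor$ in the linear case). The centre of
its unipotent radical is elementary abelian and normal in a Sylow
$\ell$-subgroup, and its rank tends to infinity with $n$. So $n$ is bounded by
Lemma~\ref{lem:basic}(g). Thus $|L|$ itself is bounded.

Finally let $\ell\nmid q$ and $t=t_\ell(q)$. If $q$ is an $\ell^b$-th power, then
$\ell^{b+1}$ divides $t$. The group of outer diagonal automorphisms has
$\ell$-part at most $t$, and so $|\Out(L)|_\ell\le3t^2$. By
Lemma~\ref{lem:basic}(c), the inflation of $M$ to $G$ has a non-central vertex
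$\hat Q$ of order $|Q|\,|Z(G)|_\ell\le|Q|\,t$, and its block has defect groups of
order at least $|D|$. In view of Proposition~\ref{prop:classical} (where
$u\le t$) and of \eqref{eq:exc}, it therefore suffices to bound $t$. We go
through the cases.

Let $G$ be classical. If $u=1$, then $|\hat Q|=|Q|$ and
Proposition~\ref{prop:classical} bounds $t$. Otherwise $G=\SL_n^\eps(q)$ with
$\ell\mid(q-\eps)$, and there are four possibilities.
\begin{itemize}
 \item If $\ell\nmid n$, then an element of order $\ell$ in $Z(\hat Q)$ is
  non-scalar. So $t\le|\hat Q|=|Q|$ by Lemma~\ref{lem:nonscalar}.
 \item If $\ell\mid n$ and $\eps=1$, then $\PSL_\ell(q)$ is a section of $L$. So
  $t\le c_\ell(L)$.
 \item If $\ell\mid n$, $n\ge2\ell$ and $\eps=-1$, then
  $\SL_\ell(q^2)\le\SU_{2\ell}(q)\le G$. As $t_\ell(q^2)=t$, again
  $t\le c_\ell(L)$.
 \item If $n=\ell$ and $\eps=-1$, then $t\le|\hat Q|=\ell|Q|$ by
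  Proposition~\ref{prop:SU}.
\end{itemize}

Let $G$ be exceptional. If Proposition~\ref{prop:exc} applies, then
$t\le|\hat Q|=|Q|$. If $\ell=5$ and $G=E_8(q)$, then $t\le c_5(L)$ by definition.
If $\ell=3$, then $G$ is not a Suzuki group, as these have order prime to~$3$,
and it is not of type $\tw2G_2$, as $\ell\nmid q$. So either $L=\tw2F_4(q)$, or
$G_2(q)$ is a section of $L$. In both cases $t\le c_3(L)$.
\end{proof}

\section{Bounding the defect}   \label{sec:reduction}

We now prove Theorem~B. A reduction of Puig's question to quasi-simple groups was
first given by Zhang \cite{Zh94}. Since we have to keep track of sections, we give
a complete argument, based on the two reductions of Fong.

\begin{thm}   \label{thm:bound}
 For $v,c\ge1$ let $f(v,c)$ be the supremum of the orders of defect groups of
 those blocks of finite groups $G$ with $c_\ell(G)\le c$ which contain a simple
 module with a vertex of order at most $v$. Then $f(v,c)$ is finite.
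\end{thm}

\begin{proof}
We fix $c$ and argue by induction on $v$. A projective simple module lies in a
block of defect zero, so $f(v,c)=1$ for $v<\ell$. Let $v\ge\ell$, let
$c_\ell(G)\le c$, and let $M$ be a simple $kG$-module with vertex $Q$ of order at
most $v$, in a block $b$ with defect group $D$. Among all such pairs $(G,M)$ with
the same value of $|D|$ we choose one with $|G:Z(G)|$ minimal.

Suppose first that $P:=O_\ell(G)\ne1$. Then $|P|\le v$ by
Lemma~\ref{lem:basic}(c). Put $C:=C_G(P)$ and let $M'$ be a simple summand of
$\Res_CM$. By Lemma~\ref{lem:basic}(b) and~(d), its vertices have order at most
$v$, and the defect groups of its block have order $|D\cap C|\ge|D|/v!$. The
non-trivial central $\ell$-subgroup $Z(P)$ of $C$ acts trivially on $M'$.
Applying Lemma~\ref{lem:basic}(c) and the inductive hypothesis to $C/Z(P)$ we
obtain
$$|D|\le v\cdot v!\cdot f(\lfloor v/\ell\rfloor,c).$$
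So from now on we assume that $O_\ell(G)=1$.

We claim that every block of a normal subgroup covered by $b$ is $G$-stable.
Otherwise its stabiliser $H$ is a proper subgroup containing $Z(G)$. By the
Fong--Reynolds theorem, $M$ is induced from a simple $kH$-module lying in a block
with the same defect as $b$. This module is a summand of $\Res_HM$, so its
vertices have order at most $v$. As $|H:Z(H)|<|G:Z(G)|$, this contradicts our
choice of~$G$.

Next we claim that if $b$ covers a block $b_0$ of defect zero of $N\unlhd G$,
then $N\le Z(G)$. Suppose not. As $Z(G)$ is an $\ell'$-group, we may replace $N$
by $NZ(G)$ and so assume that $N>Z(G)$. Let $W$ be the simple module in $b_0$.
Since $b_0$ is $G$-stable and $kNb_0=\End_k(W)$, we have
$$kGb_0\cong\End_k(W)\otimes_k k_\alpha[G/N]$$
for a twisted group algebra $k_\alpha[G/N]$. The latter is a direct factor of
$k\hat G$, for some central extension $\hat G$ of $G/N$ by a cyclic
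$\ell'$-group. Thus $b$ corresponds to a block $\hat b$ of $\hat G$, and the
simple modules in $b$ are the modules $W\otimes X$ with $X$ simple in $\hat b$.
As $(\dim W)_\ell=|N|_\ell$, the blocks $b$ and $\hat b$ have the same defect by
Lemma~\ref{lem:basic}(b).

Write $M=W\otimes X$. Then $\End_k(M)^N\cong\End_k(X)$ as $G/N$-algebras. Since
$M$ is relatively $QN$-projective, Higman's criterion shows that $X$ is
projective relative to the preimage of $QN/N$ in $\hat G$. So its vertices have
order at most $v$. Every non-abelian simple section of $\hat G$ is a section of
$G$, whence $c_\ell(\hat G)\le c$. Finally
$|\hat G:Z(\hat G)|\le|G:N|<|G:Z(G)|$. This contradiction proves the second
claim.

In particular $O_{\ell'}(G)$ is central. So the generalised Fitting subgroup of
$G$ is $F^*(G)=Z(G)E$, where $E=L_1\cdots L_r$ is the product of the components
of $G$, and $Z(G)$ is an $\ell'$-group containing all $Z(L_i)$. Let $W$ be a
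simple summand of $\Res_EM$. As a module for $L_1\times\cdots\times L_r$ it has
the form $W_1\otimes\cdots\otimes W_r$. If $D_i$ is a defect group of the block
of $W_i$, then the block of $W$ has defect groups isomorphic to
$D_1\times\cdots\times D_r$, and
$$|D\cap F^*(G)|=|D\cap E|=|D_1|\cdots|D_r|.$$
If some $D_i$ were trivial, then by the first claim $b$ would cover a block of
defect zero of the normal closure of $L_i$, against the second claim. So all
$D_i$ are non-trivial. By Lemma~\ref{lem:basic}(a) a vertex of $W$ contains the
centre of a defect group of its block, and hence $\ell^r\le v$.

Each $W_i$ is a non-projective simple summand of $\Res_{L_i}M$, so its vertices
have order at most $v$. By Theorem~\ref{thm:qs} there is a number $g$, depending
only on $v$ and $c$, such that $|D_i|\,|\Out(L_i)|_\ell\le g$ for all $i$. Since
$C_G(E)=C_G(F^*(G))\le F^*(G)$, the group $G/F^*(G)$ embeds into $\Out(E)$, whose
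order divides $r!\prod_i|\Out(L_i)|$. Altogether
$$|D|\le|D\cap F^*(G)|\cdot|G:F^*(G)|_\ell\le r!\,g^r\le v!\,g^v,$$
which completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary~C]
For $\ell\ge7$ the only $\ell$-critical groups are the groups $\PSL_\ell(q)$ with
$q\equiv1\pmod\ell$, of level $(q-1)_\ell$. If these levels are bounded in
$\mathfrak X$, then so is $c_\ell(G)$ for $G\in\mathfrak X$, because
$\mathfrak X$ contains all sections of its members. Theorem~B then gives the
vertex-bounded-defect property. If they are unbounded, the property fails by
Theorem~A.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be91}
{\sc D. J. Benson}, \emph{Representations and Cohomology II}. Cambridge
  University Press, Cambridge, 1991.

\bibitem{Be95}
{\sc D. J. Benson}, Cohomology of modules in the principal block of a finite
  group. New York J. Math. {\bf1} (1995), 196--205.

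\bibitem{BR03}
{\sc C. Bonnaf\'e, R. Rouquier}, Cat\'egories d\'eriv\'ees et vari\'et\'es de
  Deligne--Lusztig. Publ. Math. Inst. Hautes \'Etudes Sci. {\bf97} (2003),
  1--59.

\bibitem{BM89}
{\sc M. Brou\'e, J. Michel}, Blocs et s\'eries de Lusztig dans un groupe
  r\'eductif fini. J. reine angew. Math. {\bf395} (1989), 56--67.

\bibitem{Ca88}
{\sc M. Cabanes}, Local structure of the $p$-blocks of $\tilde S_n$. Math. Z.
  {\bf198} (1988), 519--543.

\bibitem{CE99}
{\sc M. Cabanes, M. Enguehard}, On blocks of finite reductive groups and twisted
  induction. Adv. Math. {\bf145} (1999), 189--229.

\bibitem{CE04}
{\sc M. Cabanes, M. Enguehard}, \emph{Representation Theory of Finite Reductive
  Groups}. Cambridge University Press, Cambridge, 2004.

\bibitem{Ca84}
{\sc J. F. Carlson}, The variety of an indecomposable module is connected.
  Invent. Math. {\bf77} (1984), 291--299.

\bibitem{DM12}
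{\sc S. Danz, J. M\"uller}, Source algebras of blocks, sources of simple modules,
  and a conjecture of Feit. J. Algebra {\bf353} (2012), 187--211.

\bibitem{Di80}
{\sc R. Dipper}, Vertices of irreducible representations of finite Chevalley
  groups in the describing characteristic. Math. Z. {\bf175} (1980), 143--159.

\bibitem{Du13}
{\sc O. Dudas}, A note on decomposition numbers for groups of Lie type of small
  rank. J. Algebra {\bf388} (2013), 364--373.

\bibitem{DuM15}
{\sc O. Dudas, G. Malle}, Decomposition matrices for low-rank unitary groups.
  Proc. London Math. Soc. {\bf110} (2015), 1517--1557.

\bibitem{Er77a}
{\sc K. Erdmann}, Blocks and simple modules with cyclic vertices. Bull. London
  Math. Soc. {\bf9} (1977), 216--218.

\bibitem{Er77b}
{\sc K. Erdmann}, Principal blocks of groups with dihedral Sylow $2$-subgroups.
  Comm. Algebra {\bf5} (1977), 665--694.

\bibitem{Fe80}
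{\sc W. Feit}, Some consequences of the classification of finite simple groups.
  Proc. Sympos. Pure Math. {\bf37} (1980), 175--181.

\bibitem{Ge91}
{\sc M. Geck}, On the decomposition numbers of the finite unitary groups in
  non-defining characteristic. Math. Z. {\bf207} (1991), 83--89.

\bibitem{GH91}
{\sc M. Geck, G. Hiss}, Basic sets of Brauer characters of finite groups of Lie
  type. J. reine angew. Math. {\bf418} (1991), 173--188.

\bibitem{Ge70}
{\sc S. I. Gel'fand}, Representations of the full linear group over a finite
  field. Math. USSR Sb. {\bf12} (1970), 13--39.

\bibitem{GLS}
{\sc D. Gorenstein, R. Lyons, R. Solomon}, \emph{The Classification of the Finite
  Simple Groups, Number~3}. American Mathematical Society, Providence, 1998.

\bibitem{Hu71}
{\sc J. E. Humphreys}, Defect groups for finite groups of Lie type. Math. Z.
  {\bf119} (1971), 149--152.

\bibitem{Ja86}
{\sc G. James}, The irreducible representations of the finite general linear
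  groups. Proc. London Math. Soc. {\bf52} (1986), 236--268.

\bibitem{JK}
{\sc G. James, A. Kerber}, \emph{The Representation Theory of the Symmetric
  Group}. Addison-Wesley, Reading, 1981.

\bibitem{Ka85}
{\sc N. Kawanaka}, Generalized Gelfand--Graev representations and Ennola duality.
  Adv. Stud. Pure Math. {\bf6} (1985), 175--206.

\bibitem{KM15}
{\sc R. Kessar, G. Malle}, Lusztig induction and $\ell$-blocks of finite
  reductive groups. Pacific J. Math. {\bf279} (2015), 269--298.

\bibitem{Kn79}
{\sc R. Kn\"orr}, On the vertices of irreducible modules. Ann. of Math. {\bf110}
  (1979), 487--499.

\bibitem{NT}
{\sc H. Nagao, Y. Tsushima}, \emph{Representations of Finite Groups}. Academic
  Press, Boston, 1989.

\bibitem{OAI}
{\sc OpenAI}, Donovan's conjecture over algebraically closed fields. Preprint,
  2026, \texttt{github.com/openai/math}.

\bibitem{Zh94}
{\sc J. Zhang}, Vertices of simple modules and a conjecture of Puig. Algebra
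  Colloq. {\bf1} (1994), 139--148.

\end{thebibliography}
\end{document}
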